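\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Least area surfaces with free boundary]{A short proof of the existence of least area bordered surfaces with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact submanifold of a complete, homogeneously regular Riemannian manifold $N$. A theorem of Chen, Fraser and Pang provides a least area solution of the free boundary problem with any prescribed injective action on fundamental groups, and least area disks whose boundaries normally generate the kernel of $\pi_1(M)\to\pi_1(N)$. We give a short proof of both statements. In suitable classes of maps, the minimizers of the $p$-energy, $p>2$, minimize locally up to a factor $2$ against competitors of every homotopy type. They are therefore equicontinuous as $p\to2$, and no analysis of bubbles is needed.
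\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold, $M\subset N$ a compact submanifold without boundary, and $\Sigma$ a compact surface with boundary. A branched minimal immersion $u:(\Sigma,\partial\Sigma)\to(N,M)$ \emph{solves the free boundary problem} if it is smooth up to $\partial\Sigma$ and its normal derivative there is perpendicular to $M$. We call $N$ \emph{homogeneously regular} if it has bounded sectional curvature and positive injectivity radius. The purpose of this article is to give a short proof of the existence theorem of Chen, Fraser and Pang \cite[Theorem 1.1]{CFP}:

\begin{theorem}\label{main}
Let $N$ be a complete, homogeneously regular Riemannian manifold with $\dim N\geq3$, and let $M\subset N$ be a compact submanifold.
\begin{enumerate}
\item[$(i)$] Let $\Sigma$ be a compact connected orientable surface with nonempty boundary, other than the disk. Let $f:(\Sigma,\partial\Sigma)\to(N,M)$ be continuous, and assume that
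\[
f_*:\pi_1(\Sigma)\times\pi_1(\Sigma,\partial\Sigma)\to\pi_1(N)\times\pi_1(N,M)
\]
is injective. Among all maps $(\Sigma,\partial\Sigma)\to(N,M)$ with the same action as $f$ on the fundamental groups, the least area is attained by a branched minimal immersion solving the free boundary problem.
\item[$(ii)$] Let $i:M\to N$ be the inclusion. There is a family $\{\Gamma_j\}$ of free homotopy classes of loops in $M$ such that the corresponding conjugacy classes together generate $\ker\big(i_*:\pi_1(M)\to\pi_1(N)\big)$, and such that for each $j$ the least area among disks with boundary in $\Gamma_j$ is attained by a solution of the free boundary problem.
\end{enumerate}
\end{theorem}

Areas are compared among all continuous maps of class $W^{1,2}$. These include the Lipschitz maps and the branched immersions. The bounds in \cite{CFP} for solutions of low index are independent of the existence theory and are not discussed here.

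Part $(ii)$ was first proved by Ye \cite{Y}; earlier results for disks include those of Meeks and Yau \cite{MY} and Tolksdorf \cite{T}. Part $(i)$ is the free boundary version of theorems of Schoen and Yau \cite{SY} and Sacks and Uhlenbeck \cite{SU2}. The proof in \cite{CFP} rests on the small energy estimates, removable singularity theorems and energy gap of \cite{SU1} and \cite{F}. It follows the maps to nodal surfaces in part $(i)$, and uses a blow-up argument and a splitting of homotopy classes in part $(ii)$. For closed surfaces, Meier, Vikman and Wenger \cite{MVW} have found a conceptually simple approach to the theorems of \cite{SU1} that works in metric spaces. Since it takes weak limits of minimizing sequences, it needs the homotopy theory of Sobolev maps from \cite{SW} and the contractibility of spheres of small area, as well as an iterated decomposition of homotopy classes.

The proof below needs none of these tools. As in \cite{SU1} we raise the exponent, and let $u_p$ minimize $\int|\nabla u|^p$, $p>2$, in a class of maps. The key point is that, in the classes relevant to Theorem \ref{main},
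\[
\int_B|\nabla u_p|^p\leq2\int_B|\nabla v|^p
\]
for every small disk or half-disk $B$ and \emph{every} map $v$ that agrees with $u_p$ outside $B$, whatever its homotopy class. Taking $v$ to be a cone gives a H\"older bound independent of $p$. Thus a subsequence converges uniformly as $p\to2$, and the topology passes to the limit. We never use the Euler--Lagrange equation of $u_p$, and every map that occurs is continuous. In part $(i)$ the inequality is immediate. In part $(ii)$ it follows from one reflection and one differentiation along the M\"obius group.

The separate ingredients have a history. Comparison with cones goes back to Morrey \cite{M1}, hole filling to Widman \cite{W}, and the regularity of quasiminimizers to Giaquinta and Giusti \cite{GG}. For small energy estimates that are uniform in $p$, see \cite{DL}. Minimizing over disks whose boundary lies outside a normal subgroup is an idea of Meeks and Yau \cite{MY}. The reflection and the M\"obius identity in Section \ref{disks} are versions of devices in \cite[Section 5]{SU1} and \cite[Section 4]{CFP}. Mazowiecka and Schikorra \cite{MS} observed that the energy of a supercritical minimizer on a small ball of the sphere is controlled by its energy on the complement. The use of collars in Section \ref{nondisk} follows \cite{SY}. Our contribution is to combine these ideas into the inequality above, which replaces the analysis of concentration.

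Apart from linear elliptic theory, we quote only classical results: Nash's embedding theorem, Morrey's growth lemma, uniformization, the collar lemma, Mumford's compactness theorem, and the fact that a nonconstant conformal harmonic map is a branched immersion.

\section{Existence of energy minimizers for a fixed metric}

From now on $\Sigma$ is a compact connected orientable surface with nonempty boundary, and $\widehat\Sigma$ is its double. A \emph{map} is a continuous map $(\Sigma,\partial\Sigma)\to(N,M)$, and homotopies are through such maps. Since $(N,h)$ is complete, it embeds isometrically as a closed subset of some $\R^K$; this form of Nash's theorem is in \cite{Mu}. Let $W$ be the set of maps that belong to $W^{1,2}(\Sigma,\R^K)$. A \emph{class} is a nonempty set $\cC\subset W$ that contains every element of $W$ homotopic to one of its members.

\begin{lemma}\label{approx}
Let $u$ be a map. Every map uniformly close enough to $u$ is homotopic to $u$. Moreover $u$ is a uniform limit of smooth maps, which can be taken to converge also in $W^{1,2}$ if $u\in W$.
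\end{lemma}

\begin{proof}
Let $\Pi_N$ and $\Pi_M$ be smooth retractions of open subsets of $\R^K$ onto $N$ and $M$. Choose a smooth function $\chi$, equal to $1$ on $\partial\Sigma$, whose support is sent by $u$ into the domain of $\Pi_M$. For continuous $w:\Sigma\to\R^K$ close to $u$, put $\xi_w=\chi\,(w-\Pi_Mw)$. If $\xi$ is continuous, close to $\xi_u$ and zero on $\partial\Sigma$, then
\[
R(w,\xi)=\Pi_N(w-\xi_w+\xi)
\]
is a map, and $R(v,\xi_v)=v$ for every map $v$ close to $u$. The segment from $(u,\xi_u)$ to $(v,\xi_v)$ gives a homotopy. For the second claim, apply $R$ to smooth approximations of $u$ and $\xi_u$, the latter vanishing on $\partial\Sigma$. These are obtained by mollifying the even extension of $u$ and the odd extension of $\xi_u$ on $\widehat\Sigma$.
\end{proof}

For a metric $g$ on $\Sigma$ we write
\[
E_p(u;\Omega)=\int_\Omega|\nabla u|^p\,d\mu_g,\qquad E_p(u)=E_p(u;\Sigma),\qquad E(u,g)=E_2(u).
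\]
The energy $E$ depends only on the conformal class of $g$. It satisfies $E(u,g)\geq2\Area(u)$, with equality exactly when $u$ is weakly conformal. Call $g$ \emph{standard} if it has constant curvature $1$, $0$ or $-1$ and geodesic boundary. By uniformization, every metric is conformal to a standard one (see \cite{OPS}). Put $\cA(\cC)=\inf_{u\in\cC}\Area(u)$.

\begin{lemma}\label{area}
For any class $\cC$, the infimum of $E(v,g)$ over smooth $v\in\cC$ and standard metrics $g$ is $2\cA(\cC)$.
\end{lemma}

\begin{proof}
Area is continuous in $W^{1,2}$, so by Lemma \ref{approx} smooth maps suffice to compute $\cA(\cC)$. Let $v$ be smooth, fix a metric $g_0$, and put $g_\epsilon=v^*h+\epsilon g_0$. Then $|\nabla v|^2\leq2$ with respect to $g_\epsilon$, and hence
\[
2\Area(v)\leq E(v,g_\epsilon)\leq2\Area(\Sigma,g_\epsilon)\to2\Area(v)\quad\text{as }\epsilon\to0.
\]
Now replace $g_\epsilon$ by a conformal standard metric.
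\end{proof}

For the rest of this section we fix a standard metric $g$ and a class $\cC$.

\begin{lemma}\label{pmin}
For each $p\in(2,3]$, $E_p$ attains its infimum on $\cC$ at some $u_p$, and $E_p(u_p)\leq\Lambda$ with $\Lambda$ independent of $p$.
\end{lemma}

\begin{proof}
Take $\Lambda=\int(1+|\nabla v|^3)\,d\mu_g$ for some smooth $v\in\cC$. A minimizing sequence is equicontinuous by the Sobolev inequality, and bounded because $M$ is compact. So a subsequence converges uniformly, and weakly in $W^{1,p}$. The limit lies in $\cC$ by Lemma \ref{approx}, and it minimizes by lower semicontinuity.
\end{proof}

We next choose coordinates on both sides. Let $\rho$ be the smaller of $1$ and half the injectivity radius of $\widehat\Sigma$. A \emph{cell} is a closed ball $B_r(x)\subset\Sigma$ with $r\leq\rho$ that is either centered on $\partial\Sigma$ or disjoint from it. In geodesic polar coordinates $(t,\theta)$, a cell is a half-disk $0\leq\theta\leq\pi$ or a disk, and $g$ is uniformly comparable to $dt^2+t^2d\theta^2$.

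There are constants $\delta\in(0,1)$ and $L$ such that each $y\in N$ has a chart $\Phi_y$ with the following properties:
\begin{itemize}
\item its domain contains the ball of radius $\delta$ about $y$, its image is convex, and $\Phi_y(y)=0$;
\item the differentials of $\Phi_y$ and $\Phi_y^{-1}$ have norm at most $L$;
\item if $y\in M$, then $M$ corresponds in the chart to a linear subspace.
\end{itemize}
For $y\notin M$ use normal coordinates and homogeneous regularity. For $y\in M$ use Fermi coordinates and the compactness of $M$.

\begin{proposition}\label{compact}
Suppose that for every $p\in(2,3]$ and every cell $B$,
\begin{equation}\label{quasi}
E_p(u_p;B)\leq2E_p(v;B)\quad\text{for all $v\in W$ with $v=u_p$ on $\Sigma\setminus B$.}
\end{equation}
Then $E(\cdot,g)$ attains its infimum on $\cC$ at a H\"older continuous map.
\end{proposition}

\begin{proof}
Write $e(x,r)=E_p(u_p;B_r(x))$. All constants below are independent of $p$, $x$ and $r$. We claim that, whenever $B_{2r}(x)$ is a cell,
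\begin{equation}\label{hole}
e(x,r)\leq Ca,\qquad\text{where } a=e(x,2r)-e(x,r).
\end{equation}
In polar coordinates,
\[
\int_r^{2r}\Big(t^{2-p}\int|\partial_\theta u_p|^p\,d\theta\Big)\frac{dt}{t}\leq Ca.
\]
So there is $s\in(r,2r)$ for which the curve $c(\theta)=u_p(s,\theta)$ is absolutely continuous and
\begin{equation}\label{slice}
s^{2-p}\int|c'|^p\,d\theta\leq Ca.
\end{equation}
Since $s^{2-p}\geq1$, H\"older's inequality gives $\operatorname{length}(c)^p\leq C_1a$. If $C_1a\geq\delta^3$, then $e(x,r)\leq\Lambda\leq C_1\Lambda\delta^{-3}a$, which is (\ref{hole}).

Otherwise $c$ has length less than $\delta$, and so lies in the domain of $\Phi=\Phi_{c(0)}$. Let $v=u_p$ outside $B_s(x)$, and on $B_s(x)$ put
\[
v(t,\theta)=\Phi^{-1}\Big(\frac ts\,\Phi(c(\theta))\Big).
\]
If $x\in\partial\Sigma$, then $c(0)$ and $c(\pi)$ lie in $M$, which is linear in the chart, so $v(\partial\Sigma)\subset M$. Thus $v\in W$. On $B_s(x)$ we have
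\[
|\nabla v|\leq\frac Cs\big(|c'(\theta)|+\operatorname{length}(c)\big).
\]
Therefore (\ref{quasi}) and (\ref{slice}) give
\[
e(x,r)\leq2E_p(v;B_s(x))\leq Cs^{2-p}\int|c'|^p\,d\theta\leq Ca,
\]
and the claim is proved.

We rewrite (\ref{hole}) as $e(x,r)\leq\tau e(x,2r)$, with $\tau=C/(C+1)<1$. It follows that $e(x,r)\leq\tau e(x,8r)$ for all $x\in\Sigma$ and $r\leq\rho/8$. This is clear if $B_{2r}(x)$ misses $\partial\Sigma$. If it contains a point $x'\in\partial\Sigma$, then
\[
e(x,r)\leq e(x',3r)\leq\tau e(x',6r)\leq\tau e(x,8r).
\]
Iterating, and using $|\nabla u_p|^2\leq1+|\nabla u_p|^p$, we find $\beta\in(0,1)$ such that
\[
\int_{B_r(x)}|\nabla u_p|^2\,d\mu_g\leq Cr^{2\beta}\qquad\text{for all }x\in\Sigma,\ r\leq\rho.
\]
By Morrey's growth lemma \cite[Theorem 3.5.2]{M2}, applied to the even extension on $\widehat\Sigma$, this inequality bounds the $C^{0,\beta}$ seminorm of $u_p$ independently of $p$.

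As $M$ is compact, along some sequence $p\to2$ the maps $u_p$ converge uniformly, and weakly in $W^{1,2}$, to a H\"older continuous map $u$. By Lemma \ref{approx}, $u\in\cC$. For every smooth $v\in\cC$, H\"older's inequality and the minimality of $u_p$ give
\[
E(u,g)\leq\liminf E(u_p,g)\leq\lim\,\Area(\Sigma,g)^{1-2/p}E_p(v)^{2/p}=E(v,g).
\]
By Lemma \ref{approx} the same inequality holds for all $v\in\cC$.
\end{proof}

The following regularity statement is standard. We include the short proof.

\begin{lemma}\label{smooth}
A H\"older continuous minimizer $u$ of $E(\cdot,g)$ on $\cC$ is smooth up to the boundary and harmonic, and its normal derivative on $\partial\Sigma$ is perpendicular to $M$.
\end{lemma}

\begin{proof}
We work near a boundary point; at an interior point one omits the reflection. Take conformal coordinates on a small half-disk in $\Sigma$, and Fermi coordinates $(y',y'')$ on $N$. Then $M=\{y''=0\}$, and the two groups of coordinate directions are orthogonal along $M$. Let $\varphi=(\varphi',\varphi'')$ be continuous and of class $W^{1,2}$, vanishing near the curved side of the half-disk, with $\varphi''=0$ on $\partial\Sigma$. For small $t$ the map with components $u^j+t\,h^{jk}(u)\varphi_k$ lies in $\cC$. Differentiating its energy at $t=0$ gives
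\[
\int\nabla u^k\cdot\nabla\varphi_k=\int\Gamma^k_{jl}(u)\,\nabla u^j\cdot\nabla u^l\,\varphi_k,
\]
where $\Gamma^k_{jl}$ are the Christoffel symbols. Extend $u'$ evenly and $u''$ oddly. The result is a weak solution $w\in C^{0,\beta}\cap W^{1,2}$ of $\Delta w=F$ on a disk, with $|F|\leq C|\nabla w|^2$.

Let $D_r$ be any small disk in this domain, and let $H$ be harmonic on $D_r$ with the boundary values of $w$. The maximum principle gives $|w-H|\leq Cr^\beta$. Testing the equation with $w-H$, we get
\[
\int_{D_r}|\nabla(w-H)|^2\leq Cr^\beta\int_{D_r}|\nabla w|^2.
\]
Let $m(r)$ be the root mean square of $|\nabla w|$ on $D_r$. Since $|\nabla H|^2$ is subharmonic and $H$ has no more energy than $w$, the root mean square of $|\nabla H|$ on the concentric disk $D_{r/2}$ is at most $m(r)$. Hence
\[
m(r/2)\leq(1+Cr^{\beta/2})\,m(r).
\]
The product of these factors over dyadic radii converges, so $\nabla w$ is locally bounded. Then $F$ is locally bounded and $w\in C^{1,\alpha}$ for all $\alpha<1$. By symmetry $u''=0$ and $\partial_\nu u'=0$ on $\partial\Sigma$, which is the orthogonality condition. Schauder theory for these Dirichlet and Neumann conditions, applied repeatedly to $\Delta u^k=-\Gamma^k_{jl}(u)\nabla u^j\cdot\nabla u^l$, shows that $u$ is smooth.
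\end{proof}

\begin{theorem}\label{criterion}
Suppose that $\cC$ contains no constant map, that \eqref{quasi} holds, and that $\inf_{\cC}E(\cdot,g)=2\cA(\cC)$. Then $\cC$ contains a branched minimal immersion of area $\cA(\cC)$ that solves the free boundary problem.
\end{theorem}

\begin{proof}
The minimizer $u$ from Proposition \ref{compact} satisfies
\[
2\cA(\cC)\leq2\Area(u)\leq E(u,g)=2\cA(\cC).
\]
So $u$ has least area and is weakly conformal. By Lemma \ref{smooth} it is smooth and harmonic and satisfies the boundary condition. A nonconstant weakly conformal harmonic map is a branched minimal immersion \cite{GOR}.
\end{proof}

\section{Least area surfaces of non-disk type}\label{nondisk}

Fix a base point $*\in\Sigma$. The set $\pi_1(\Sigma,\partial\Sigma)$ consists of the homotopy classes of paths from $*$ to $\partial\Sigma$, the endpoint being free to move in $\partial\Sigma$. The set $\pi_1(N,M)$ is defined in the same way. Two maps $u$ and $v$ have \emph{the same action}, written $u\sim v$, if there is a path $\lambda$ from $u(*)$ to $v(*)$ such that
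\[
[u\circ a]=[\lambda\cdot(v\circ a)\cdot\lambda^{-1}]\ \text{ in }\pi_1(N),\qquad
[u\circ b]=[\lambda\cdot(v\circ b)]\ \text{ in }\pi_1(N,M)
\]
for all loops $a$ at $*$ and all paths $b$ from $*$ to $\partial\Sigma$. (If $*\in\partial\Sigma$, taking $b$ constant shows that $\lambda$ can be chosen in $M$.) Homotopic maps have the same action. By transport along a path in $\Sigma$, neither this relation nor the injectivity of $u_*$ depends on the base point.

Let $\Sigma$ and $f$ be as in part $(i)$ of Theorem \ref{main}, and put
\[
\cC=\{u\in W:\ u\sim f\circ\phi\ \text{ for some diffeomorphism $\phi$ of $\Sigma$}\}.
\]
By Lemma \ref{approx} this is a class. It is invariant under diffeomorphisms of $\Sigma$, and $u_*$ is injective for every $u\in\cC$. In particular $\cC$ contains no constant map.

\begin{lemma}\label{quasi1}
For any standard metric, the minimizers $u_p$ in $\cC$ satisfy \eqref{quasi}.
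\end{lemma}

\begin{proof}
Let $v\in W$ agree with $u_p$ outside a cell $B$, and take $*\notin B$. Every loop at $*$, and every path from $*$ to $\partial\Sigma$, can be deformed off $B$. So $v\sim u_p$ and $v\in\cC$. Hence $E_p(u_p;B)\leq E_p(v;B)$.
\end{proof}

It remains to find the metric. Let $q:\widehat\Sigma\to\Sigma$ be the folding map.

\begin{lemma}\label{long}
Let $u\in\cC$ be smooth, and let $\gamma$ be a smooth noncontractible loop in $\widehat\Sigma$ transverse to $\partial\Sigma$. Then $u\circ q\circ\gamma$ has length at least $\delta$.
\end{lemma}

\begin{proof}
Suppose the length is less than $\delta$. After a reflection we may assume that $\gamma$ meets $\Sigma$. Then the part of $\gamma$ in the other half of $\widehat\Sigma$ consists of finitely many arcs with ends on $\partial\Sigma$. Let $a$ be one of them, and take its initial point as base point. The path $u\circ q\circ a$ lies in a chart $\Phi_y$ with $y\in M$, so it is trivial in $\pi_1(N,M)$. By injectivity, $q\circ a$ is homotopic with fixed ends to a path in $\partial\Sigma$. By reflection, $a$ is homotopic to the same path, and hence to $q\circ a$. It follows that $\gamma$ is homotopic to $q\circ\gamma$.

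But $u\circ q\circ\gamma$ lies in a single chart, so it is contractible. By injectivity on $\pi_1(\Sigma)$, the loop $q\circ\gamma$ is contractible. Then so is $\gamma$, a contradiction.
\end{proof}

We now prove part $(i)$ of Theorem \ref{main}. By Lemma \ref{area} there are smooth $v_n\in\cC$ and standard metrics $g_n$ with $E(v_n,g_n)\to2\cA(\cC)$. Suppose that $(\R/2\pi\mathbb{Z})\times(0,T)$ is conformally embedded in $(\widehat\Sigma,g_n)$ with noncontractible circles. By Sard's theorem almost all of these circles are transverse to $\partial\Sigma$. Lemma \ref{long} and the Cauchy--Schwarz inequality give
\begin{equation}\label{modulus}
\delta^2T\leq2\pi\int_0^T\!\!\int_0^{2\pi}|\partial_\theta(v_n\circ q)|^2\,d\theta\,dt\leq4\pi E(v_n,g_n).
\end{equation}
So $T$ is bounded independently of $n$. We claim that, along a subsequence, there are diffeomorphisms $\phi_n$ of $\Sigma$ such that $\phi_n^*g_n$ converges smoothly to a standard metric $g$.

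\medskip
\emph{I. $\Sigma$ has negative Euler characteristic.}
\smallskip

The metrics $g_n$ are hyperbolic. By the collar lemma \cite[Theorem 4.1.1]{B}, a simple closed geodesic of length $\ell$ in $\widehat\Sigma$ is the core of a cylinder as above, with $T\to\infty$ as $\ell\to0$. A shortest closed geodesic is simple, so (\ref{modulus}) gives a uniform positive lower bound for the lengths of the closed geodesics of $(\widehat\Sigma,g_n)$. Mumford's theorem for bordered surfaces states that, under this condition, a subsequence of the $g_n$ converges smoothly, after pulling back by diffeomorphisms of $\Sigma$, to a hyperbolic metric with geodesic boundary (\cite[Theorem 4.4.1]{DHT}; see also \cite[Theorem 3.3]{FW}).

\medskip
\emph{II. $\Sigma$ is an annulus.}
\smallskip

After scaling, $(\Sigma,g_n)$ is the product of a circle of length $\ell_n$ and an interval of length $1/\ell_n$. The two families of circles on the doubled torus give cylinders with $T=4\pi/\ell_n^2$ and $T=\pi\ell_n^2$. By (\ref{modulus}), a subsequence of the $\ell_n$ has a finite positive limit, and the claim follows.

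\medskip
In both cases $v_n\circ\phi_n\in\cC$, and
\[
E(v_n\circ\phi_n,g)=(1+o(1))\,E(v_n\circ\phi_n,\phi_n^*g_n)=(1+o(1))\,E(v_n,g_n)\to2\cA(\cC).
\]
Thus $\inf_\cC E(\cdot,g)=2\cA(\cC)$. By Lemma \ref{quasi1} and Theorem \ref{criterion}, some solution $u$ of the free boundary problem has least area in $\cC$. Choose $\phi$ with $u\sim f\circ\phi$. Then $u\circ\phi^{-1}\sim f$, and $u\circ\phi^{-1}$ is a solution with the same area. Since $\cC$ contains every $v\in W$ with $v\sim f$, this proves part $(i)$. \qed

\section{Least area disks}\label{disks}

We may replace $M$ by the component containing the base point. As a model of the disk we take the closed upper hemisphere $D\subset S^2\subset\R^3$ with its round metric $g$. Every standard metric on the disk is isometric to this one.

Let $P$ be a normal subgroup of $\pi_1(M)$ properly contained in $\ker i_*$. Since $P$ is normal, it makes sense to ask whether a free loop in $M$ lies in $P$. Put
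\[
\cC=\{u\in W:\ u|_{\partial D}\notin P\}.
\]
Any element of $\ker i_*\setminus P$ bounds a disk in $N$, so by Lemma \ref{approx} this is a class. It contains no constant map and is invariant under all diffeomorphisms of $D$. Lemma \ref{area} therefore gives
\begin{equation}\label{diskinf}
\inf_\cC E(\cdot,g)=2\cA(\cC).
\end{equation}
We shall verify (\ref{quasi}) in two steps. Fix $p\in(2,3]$ and write $u=u_p$.

\begin{lemma}\label{balance}
If $B$ is a cell centered on $\partial D$, then $E_p(u;B)\leq2E_p(u;D\setminus B)$.
\end{lemma}

\begin{proof}
Let $x$ be the center of $B$, and put $\psi(y)=\langle y,x\rangle$. On $S^2$ we have $\nabla^2\psi=-\psi g$, and $\nabla\psi$ is tangent to $\partial D$. So the flow $\phi_t$ of $\nabla\psi$ consists of conformal diffeomorphisms of $D$, with $\phi_t^*g=\lambda_t^2g$ and $\partial_t\lambda_t|_{t=0}=-\psi$. The function
\[
t\mapsto E_p(u\circ\phi_t^{-1})=\int_D|\nabla u|^p\lambda_t^{2-p}\,d\mu_g
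\]
has a minimum at $t=0$. Since $p\neq2$, it follows that
\[
\int_D\psi\,|\nabla u|^p\,d\mu_g=0.
\]
Now use $\psi\geq\cos1>\frac12$ on $B$ and $\psi\geq-1$ on $D\setminus B$.
\end{proof}

\begin{lemma}\label{quasi2}
The minimizer $u$ satisfies \eqref{quasi}.
\end{lemma}

\begin{proof}
Let $v\in W$ agree with $u$ outside a cell $B$. If $v\in\cC$, then $E_p(u;B)\leq E_p(v;B)$. So assume that $v|_{\partial D}\in P$. Then $B$ must be centered at a point $x\in\partial D$.

In a stereographic coordinate $z$ centered at $x$, the hemisphere $D$ is a half-plane and $B=D\cap\{|z|\leq s\}$ with $s<1$. The inversion $\sigma(z)=s^2/\bar z$ preserves $D$, fixes the arc $|z|=s$, and exchanges the two sides of this arc. Its conformal factor in the round metric is
\[
|d\sigma|=\frac{s^2(1+|z|^2)}{|z|^2+s^4},
\]
which is at most $1$ for $|z|\geq s$. Define $w\in W$ by
\[
w=\begin{cases}u&\text{on }B,\\ v\circ\sigma&\text{on }D\setminus B.\end{cases}
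\]
Write $\partial D=a\cdot b$, where $a$ is the arc in $B$. Then $\sigma(b)=a^{-1}$, and in $M$ we have
\[
u|_{\partial D}=u(a)\,u(b)\simeq\big(u(a)\,v(a)^{-1}\big)\big(v(a)\,u(b)\big)=w|_{\partial D}\cdot v|_{\partial D}.
\]
Since $u|_{\partial D}\notin P$ and $v|_{\partial D}\in P$, we conclude that $w\in\cC$. Therefore $E_p(u)\leq E_p(w)$. Cancelling the energy on $B$ and changing variables, we obtain
\[
E_p(u;D\setminus B)\leq E_p(v\circ\sigma;D\setminus B)=\int_B|\nabla v|^p\,\big(|d\sigma|\circ\sigma\big)^{p-2}\,d\mu_g\leq E_p(v;B).
\]
Together with Lemma \ref{balance}, this is (\ref{quasi}).
\end{proof}

By (\ref{diskinf}), Lemma \ref{quasi2} and Theorem \ref{criterion}, we have proved the following.

\begin{theorem}\label{outside}
Let $P$ be a normal subgroup of $\pi_1(M)$ properly contained in $\ker i_*$. Among the disks whose boundary does not lie in $P$, the least area is attained by a branched minimal immersion solving the free boundary problem.
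\end{theorem}

We can now prove part $(ii)$ of Theorem \ref{main}. Let $\{\Gamma_j\}$ consist of all free homotopy classes in which the least area of a spanning disk is attained by a solution of the free boundary problem. The corresponding conjugacy classes generate a normal subgroup $P\subset\ker i_*$. Suppose that $P\neq\ker i_*$. The disk given by Theorem \ref{outside} has least area, in particular, among the disks whose boundary is freely homotopic to its own. Its boundary therefore belongs to some $\Gamma_j$, and so lies in $P$. This contradiction shows that $P=\ker i_*$. \qed

\begin{remark}
Lemma \ref{quasi2} uses the fact that if a product of two loops lies outside $P$, then so does one of the factors. A single free homotopy class has no such property. This is why the argument gives a generating set, and not a minimizer in every class.
\end{remark}

\end{document}
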